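\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}

\title{Deciding Obvious Strategy-Proofness\\ by Iterating a Monotone Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Golowich and Li that one can decide in polynomial time whether a choice rule has an obviously strategy-proof mechanism, with the same bound on the running time.
\end{abstract}

\section{Introduction}

A strategy-proof mechanism makes truthful reporting optimal, but a participant may have to work through the others' reports case by case to see this. \citet{li2017} proposed a stronger standard. A mechanism is \emph{obviously strategy-proof} (OSP) if, whenever an agent could first depart from truthful play, the worst result of staying truthful is at least as good as the best result of departing. The ascending auction meets this standard, while the sealed-bid second-price auction does not.

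Which choice rules have an OSP mechanism? The answer turns on which questions are put to the agents, and in what order. It is enough to consider games in which agents publicly reveal their types a little at a time \citep{ashlagi2018,bade2017,mackenzie2020,pycia2023}, but there are far too many such games to try them all.

\citet{golowich2021} showed that the question is nonetheless tractable. If the agents have $m$ types in total, and payoffs are listed in a table of size $|c|$, then $O(m|c|)$ time suffices to decide whether an OSP mechanism exists, and to build one if so.

Their proof, the only one we know, passes through an exponentially large graph of possible queries, called the O-dag. They show that its edges and paths survive restriction to smaller type sets (their Lemmas 1 and 2), and that the admissible answers at a vertex are closed under intersections and unions, and so admit a finest partition (Lemmas 3 and 4). Using a round-robin mechanism, they characterize implementability by a connectedness property of the O-dag (Theorem 1). They then compute the finest partition (Lemma 5), prove by a separate induction that a recursive algorithm tests connectedness, and bound the cost of each level of the recursion by that of the level above.

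We prove the same theorem directly. Given the profiles that remain possible, say that two types of an agent \emph{conflict} if one of them could do better by posing as the other than it might do by being truthful. An OSP mechanism cannot ask a question that separates conflicting types. So let every agent announce the connected component of her type in her graph of conflicts, recompute the graphs, and repeat. Fewer remaining profiles means fewer conflicts, so this procedure never falls behind any OSP mechanism. Hence an OSP mechanism exists exactly when the procedure identifies every profile. Each round takes linear time, and $m$ rounds are enough.

The savings come from two changes. First, we start from the conflict graph, which Golowich and Li introduce at the end, as a subroutine. Its components form a partition by definition, so no closure properties are needed. Second, we split the types of all agents at once. There is then no choice of whom to ask, and nothing to prove about that choice. The characterization, the mechanism, and the algorithm all describe the iterates of one monotone map, and a one-line induction compares those iterates with an arbitrary OSP mechanism. The O-dag is not used, and its characterization theorem follows afterwards as a corollary, for finite or infinite type sets.

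The ingredients have precedents. The conflict graph, the way to compute it, and the idea of asking the most informative obvious question are due to Golowich and Li, and our monotonicity lemma is a form of their Lemma 1.\footnote{Restricting an OSP mechanism to smaller type sets is also the basis of the impossibility proof of \citet{ashlagi2018}.} Repeatedly splitting a product set into classes of inseparable inputs is the method by which \citet{beaver1989} and \citet{kushilevitz1992} characterized privately computable functions, and \citet{haupt2026} obtain a characterization of the same kind for contextually private choice rules. Refining all cells of a partition in rounds goes back to the minimization of automata by \citet{moore1956}. Our contribution is the shorter route to the theorem. The only outside fact it uses is that connected components can be found in linear time.

\section{Model and definitions}

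We work in the model of \citet{golowich2021}. Each agent $i\in\{1,\dots,n\}$ has a non-empty type set $T_i$ and a utility function $u_i:T_i\times X\to\mathbb{R}$, where $X$ is the set of outcomes. We write $T=\prod_i T_i$ and fix a choice rule $c:T\to X$. Type sets may be infinite unless we say otherwise. A \textbf{box} is a product $B=\prod_i B_i$ of non-empty sets $B_i\subseteq T_i$, and $B_{-i}$ stands for $\prod_{j\ne i}B_j$.

\subsection{Mechanisms}

A \textbf{mechanism for $c$} is a rooted tree in which each vertex $v$ carries a box $T^v$, the set of profiles consistent with the reports so far. It must satisfy three conditions.
\begin{enumerate}
\item The root carries $T$.
\item At each non-terminal vertex $v$, one agent $i$ moves. Her possible \textbf{reports} form a partition of $T_i^v$ into non-empty sets. Each report $A$ leads to a child with box $A\times T^v_{-i}$.
\item Every $t\in T$ lies in the box of some terminal vertex, and $c$ is constant on the box of each terminal vertex.
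\end{enumerate}
The \textbf{play of $t$} is the finite path from the root to the terminal vertex whose box contains $t$.

\subsection{Obvious incentives}

\begin{definition}\label{def:osp}
  A mechanism for $c$ is \textbf{OSP} if, at each vertex $v$ where an agent $i$ moves,
  \[
    u_i(s_i,c(s))\ \ge\ u_i(s_i,c(t))
  \]
  for all $s,t\in T^v$ such that $s_i$ and $t_i$ lie in different reports. If such a mechanism exists, $c$ is \textbf{OSP-implementable}.
\end{definition}

\section{A characterization by a monotone map}\label{sec:char}

We begin by recording, for each box, the pairs of types that an OSP mechanism may not separate there.

\begin{definition}\label{def:graph}
  The \textbf{conflict graph} $G_i(B)$ of agent $i$ in box $B$ is the undirected graph on $B_i$ with an edge $\{s_i,t_i\}$ whenever $s,t\in B$ satisfy $s_i\ne t_i$ and
  \[
    u_i(s_i,c(s))\ <\ u_i(s_i,c(t)).
  \]
  For $t\in B$, let $F_t(B)=C_1\times\cdots\times C_n$, where $C_i$ is the connected component of $t_i$ in $G_i(B)$.
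\end{definition}

In these terms, Definition~\ref{def:osp} reads:
\begin{equation}\label{eq:osp}
  \text{if $i$ moves at $v$, then no edge of $G_i(T^v)$ joins different reports.}
\end{equation}
Since $F_t(B)$ is a box with $t\in F_t(B)\subseteq B$, the map $F_t$ can be iterated. We write $F_t^k$ for its $k$th iterate, with $F_t^0(B)=B$.

\begin{lemma}\label{lem:mono}
  Let $B\subseteq B'$ be boxes. Then $G_i(B)$ is a subgraph of $G_i(B')$ for every $i$, and $F_t(B)\subseteq F_t(B')$ for every $t\in B$.
\end{lemma}

\begin{proof}
  The two profiles that produce an edge of $G_i(B)$ also lie in $B'$. So every edge of $G_i(B)$ is an edge of $G_i(B')$, and the component of $t_i$ in the first graph lies inside its component in the second.
\end{proof}

\begin{theorem}\label{thm:char}
  A choice rule $c$ is OSP-implementable if and only if, for every $t\in T$, there is a $k$ with $F_t^k(T)=\{t\}$.
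\end{theorem}

\begin{proof}
  Take an OSP mechanism and a profile $t$, and let $T=B^0,B^1,\dots,B^K$ be the boxes along the play of $t$. The step from $B^k$ to $B^{k+1}$ changes only the coordinate of the mover $i$. Her report contains $t_i$, so by \eqref{eq:osp} it contains the whole component of $t_i$ in $G_i(B^k)$. Thus $F_t(B^k)\subseteq B^{k+1}$. It follows by induction that $F_t^k(T)\subseteq B^k$ for all $k\le K$, since Lemma~\ref{lem:mono} gives
  \begin{equation}\label{eq:chain}
    F_t^{k+1}(T)\ \subseteq\ F_t(B^k)\ \subseteq\ B^{k+1}.
  \end{equation}
  As $c$ is constant on $B^K$, the conflict graphs in $B^K$ have no edges. Hence $F_t^{K+1}(T)\subseteq F_t(B^K)=\{t\}$, and equality holds.

  Conversely, suppose the condition holds, and define the \textbf{refinement mechanism} as follows. Play starts at $T$, proceeds in rounds, and ends when the box is a singleton. In a round that starts at $B$, each agent $i=1,\dots,n$ in turn reports the component of $G_i(B)$ containing her type; she is skipped if there is only one component. At profile $t$, the box after $k$ rounds is $F_t^k(T)$, so play ends at $\{t\}$ after finitely many moves. This is therefore a mechanism for $c$. When $i$ moves at a vertex $v$ in a round that started at $B$, we have $T^v\subseteq B$. By Lemma~\ref{lem:mono}, every edge of $G_i(T^v)$ is an edge of $G_i(B)$, and so lies within one report. This is \eqref{eq:osp}.
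\end{proof}

\section{An algorithm for testing OSP-implementability}\label{sec:alg}

Now let the type sets be finite, and put $m=\sum_i|T_i|$. The input is the table of payoffs $u_i(a,c(t))$, for every agent $i$, type $a\in T_i$, and profile $t\in T$. It has $|c|=m|T|$ entries.\footnote{As usual, reading an entry, comparing two entries, and arithmetic on indices each take unit time.} The next statement combines Theorems 2 and 3 of \citet{golowich2021}.

\begin{theorem}\label{thm:main}
  In time $O(|c|\sum_i|T_i|)$, one can decide whether $c$ is OSP-implementable and, if it is, construct an OSP mechanism for $c$.
\end{theorem}

The algorithm runs the refinement mechanism on all profiles at once.

\medskip
\begin{algorithm}[H]
  $\cP\gets\{T\}$\;
  \For{$k=1,\dots,m$}{
    replace each $B\in\cP$ by all the boxes $C_1\times\cdots\times C_n$ in which each $C_i$ is a connected component of $G_i(B)$\;
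  }
  accept if every box in $\cP$ is a singleton, and reject otherwise\;
  \caption{Test whether $c$ is OSP-implementable.}\label{alg:refine}
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  After $k$ rounds, $\cP$ is the partition of $T$ whose cell containing $t$ is $F_t^k(T)$. Each application of $F_t$ either discards one or more of the $m$ types or leaves the box fixed from then on. So the sequence $F_t^k(T)$ is constant for $k\ge m$, and by Theorem~\ref{thm:char} the algorithm accepts exactly when $c$ is OSP-implementable.

  We claim that a cell $B$ can be split in time $O(m|B|)$. In one pass through $B$, compute the worst truthful payoff of each type $a\in B_i$ of each agent $i$,
  \[
    w_i(a)=\min\{u_i(a,c(s)) : s\in B,\ s_i=a\}.
  \]
  In a second pass, for each $t\in B$, each $i$, and each $a\in B_i\setminus\{t_i\}$, join $a$ to $t_i$ if $w_i(a)<u_i(a,c(t))$. This produces exactly the graphs $G_i(B)$, and each pass takes $O(m)$ time per profile. Depth-first search finds their components in time $O(\sum_i|B_i|^2)$ \citep{hopcroft1973}, which is $O(m|B|)$ because $|B_i|\le|B|$. There are at most $|B|$ new cells, each written down in time $O(m)$. This proves the claim. The cells partition $T$, so a round takes time $O(m|T|)=O(|c|)$, and the $m$ rounds take time $O(m|c|)$.

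  If the algorithm accepts, the components it has computed are the reports of the refinement mechanism. That tree has $|T|$ leaves and at least two children at every other vertex, hence fewer than $2|T|$ vertices. Writing it out takes a further $O(m)$ time per vertex, or $O(|c|)$ in all.
\end{proof}

\section{Recovering the O-dag characterization}

Theorem~\ref{thm:main} is now proved. We close by deriving Theorem 1 and Corollary 2 of \citet{golowich2021}.

The vertices of their \textbf{O-dag} are the boxes. It has an arc from $B$ to $A\times B_{-i}$, for $\emptyset\ne A\subsetneq B_i$, if $u_i(s_i,c(s))\ge u_i(s_i,c(t))$ for all $s,t\in B$ such that exactly one of $s_i,t_i$ lies in $A$. In other words, no edge of $G_i(B)$ leaves $A$. The O-dag is \textbf{nicely connected} if it has a path from $T$ to $\{t\}$ for every $t\in T$.

\begin{corollary}
  For arbitrary type sets, $c$ is OSP-implementable if and only if its O-dag is nicely connected.
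\end{corollary}

\begin{proof}
  If $c$ is OSP-implementable, then by \eqref{eq:osp} the play of $t$ in the refinement mechanism is a path in the O-dag from $T$ to $\{t\}$. Conversely, any such path $B^0,\dots,B^K$ satisfies $F_t(B^k)\subseteq B^{k+1}$. The induction \eqref{eq:chain} gives $F_t^K(T)=\{t\}$, and Theorem~\ref{thm:char} applies.
\end{proof}

A box has no outgoing arc exactly when all its conflict graphs are connected. With finitely many types, such boxes are the only obstruction.\footnote{This is the one fact about the O-dag that Golowich and Li use to place the problem in co-\textsf{NP} when the input is given by circuits. We have nothing to add to the rest of that argument.}

\begin{corollary}
  For finite type sets, $c$ fails to be OSP-implementable if and only if there is a non-singleton box $B$ such that $G_i(B)$ is connected for every $i$.
\end{corollary}

\begin{proof}
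  Given such a box and $t\in B$, Lemma~\ref{lem:mono} yields $B=F_t^k(B)\subseteq F_t^k(T)$ for all $k$, so the condition of Theorem~\ref{thm:char} fails. Conversely, if the condition fails at $t$, then $B=F_t^m(T)$ is a non-singleton box with $F_t(B)=B$, which says that every $G_i(B)$ is connected.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:char} also measures how quickly the refinement mechanism learns. After $k$ rounds, it has learned at least as much about the profile as any OSP mechanism for $c$ learns in $k$ moves. In particular, suppose Algorithm~\ref{alg:refine} is stopped as soon as a round changes nothing. If $c$ has an OSP mechanism of depth $d$, the algorithm then accepts in time $O((d+1)|c|)$, without being told $d$.

Ordinary strategy-proofness can be checked in time $O(|c|)$. Whether the same is true of OSP-implementability for all choice rules is a question that our argument leaves open.

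\begin{thebibliography}{99}

\bibitem[Ashlagi and Gonczarowski(2018)]{ashlagi2018}
\textsc{Ashlagi, I. and Y.~A. Gonczarowski} (2018): ``Stable Matching Mechanisms Are Not Obviously Strategy-Proof,'' \emph{Journal of Economic Theory}, 177, 405--425.

\bibitem[Bade and Gonczarowski(2017)]{bade2017}
\textsc{Bade, S. and Y.~A. Gonczarowski} (2017): ``Gibbard-Satterthwaite Success Stories and Obvious Strategyproofness,'' in \emph{Proceedings of the 18th ACM Conference on Economics and Computation}; arXiv:1610.04873.

\bibitem[Beaver(1989)]{beaver1989}
\textsc{Beaver, D.} (1989): ``Perfect Privacy for Two-Party Protocols,'' Technical Report TR-11-89, Harvard University.

\bibitem[Golowich and Li(2021)]{golowich2021}
\textsc{Golowich, L. and S. Li} (2021): ``On the Computational Properties of Obviously Strategy-Proof Mechanisms,'' arXiv:2101.05149.

\bibitem[Haupt and Hitzig(2026)]{haupt2026}
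\textsc{Haupt, A. and Z. Hitzig} (2026): ``Contextually Private Mechanisms,'' arXiv:2112.10812, first posted in 2021.

\bibitem[Hopcroft and Tarjan(1973)]{hopcroft1973}
\textsc{Hopcroft, J. and R. Tarjan} (1973): ``Algorithm 447: Efficient Algorithms for Graph Manipulation,'' \emph{Communications of the ACM}, 16, 372--378.

\bibitem[Kushilevitz(1992)]{kushilevitz1992}
\textsc{Kushilevitz, E.} (1992): ``Privacy and Communication Complexity,'' \emph{SIAM Journal on Discrete Mathematics}, 5, 273--284.

\bibitem[Li(2017)]{li2017}
\textsc{Li, S.} (2017): ``Obviously Strategy-Proof Mechanisms,'' \emph{American Economic Review}, 107, 3257--3287.

\bibitem[Mackenzie(2020)]{mackenzie2020}
\textsc{Mackenzie, A.} (2020): ``A Revelation Principle for Obviously Strategy-Proof Implementation,'' \emph{Games and Economic Behavior}, 124, 512--533.

\bibitem[Moore(1956)]{moore1956}
\textsc{Moore, E.~F.} (1956): ``Gedanken-Experiments on Sequential Machines,'' in \emph{Automata Studies}, Princeton University Press, 129--153.

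\bibitem[Pycia and Troyan(2023)]{pycia2023}
\textsc{Pycia, M. and P. Troyan} (2023): ``A Theory of Simplicity in Games and Mechanism Design,'' \emph{Econometrica}, 91, 1495--1526.

\end{thebibliography}

\end{document}
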